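\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{ytableau}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sgrp}[1]{\mathfrak{S}_{#1}}
\newcommand{\stan}{\operatorname{stan}}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title[Compatible pairs and cyclic words]{Compatible pairs, cyclic words and labeled binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tewari and van Willigenburg proved that two adjacent columns of length $n$ in a composition tableau standardize to exactly $(n+1)^{n-1}$ different pairs of permutations, called compatible pairs.
We give a short proof that starts from the definitions.
When the entries are arranged on a circle, each row can be added in exactly $n+1$ ways, and rotational symmetry finishes the count.
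We also give direct proofs of their two companion theorems: the description of compatible pairs by forbidden patterns, and the statistic-preserving bijection from two-columned tableaux to labeled binary trees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Quasisymmetric Schur functions are generating functions for the composition tableaux of Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW}.
The columns of such a tableau need not be monotone, so each of them carries a permutation, and a triple condition ties together the permutations of neighboring columns.
Which pairs of permutations in $\sgrp{n}$ occur in two neighboring columns of length $n$, and how many are there?

Tewari and van Willigenburg \cite{TvW} call these pairs \emph{compatible}, and their main theorem is that there are $(n+1)^{n-1}$ of them.
Their proof has three stages.
First, the theory of sink tableaux for a $0$-Hecke action selects one representative among the $2$-columned tableaux with given column permutations.
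(The resulting modules are studied further in \cite{CKNO}.)
Second, two bijections through labeled Dyck paths, which rely on results about permuted basement fillings \cite{HMR}, turn these representatives into labeled binary trees with no right ascents.
The number of such trees is quoted from work of Pak and Postnikov.
Third, the pairs are described by two forbidden patterns, and are realized in composition tableaux by means of chains in the weak order and two acyclicity theorems for directed graphs.

As observed in \cite{TvW}, the same patterns characterize, up to complementation, the \emph{allowable} input-output pairs of a priority queue \cite{ALW}.
These were counted by Atkinson and Thiyagarajah \cite{AT}, and again by Atkinson and Beals \cite{AB}.
There are also bijections from allowable pairs to labeled trees \cite{GZ,Hamel} and, closest to our approach, to parking functions, due to Gilbey and Kalikow \cite{GK}.
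Any of these could replace the first two stages above.
One would still need the pattern characterization for priority queues, as well as the third stage.

We count compatible pairs directly, in two steps.
An explicit formula extends any two admissible columns to a composition tableau.
We then put $n+1$ markers on a circle, $n$ of which represent the right column, and insert the entries of the left column from top to bottom.
The triple condition says that each new entry uses up the nearest marker behind it.
One symbol arrives and one leaves, so there are always $n+1$ places for the next entry.
Dividing $(n+1)^n$ by the number of rotations gives the theorem.
No patterns, trees, recurrences or earlier enumerations are involved.

The device of adding one place, closing up a circle and dividing by rotations is Pollak's, from his count of parking functions (see \cite{FR}).
What we add is the insert-and-erase rule that lets it act on the columns of a tableau, together with the explicit fillings that replace the third stage of \cite{TvW}.

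\smallskip
\noindent{\bf Outline of the article.}
Section~\ref{sec:prelims} recalls the definitions and restates the triple condition.
Section~\ref{sec:count} proves the main result, Theorem~\ref{thm:main}.
The next two sections are not needed for the count; they recover the companion theorems of \cite{TvW}.
Theorem~\ref{thm:allowable} is the characterization by patterns, and Theorem~\ref{thm:trees} is the bijection with labeled binary trees.
The map in the latter is that of \cite{TvW}, described and verified here in a single step.
No proof in this article depends on a cited result.

\section{Preliminaries}\label{sec:prelims}
Fix $n\geq 1$ and let $[n]=\{1,\dots,n\}$.
By a \emph{column} we mean a sequence $a=(a_1,\dots,a_n)$ of distinct real numbers, pictured from top to bottom.
Its \emph{standardization} $\stan(a)\in\sgrp{n}$ sends $i$ to the rank of $a_i$, the smallest entry having rank $1$.
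For example, $\stan(5,2,6)=213$.

\subsection{Tableaux}
The diagram of a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ has $\alpha_i$ left-justified cells in its $i$-th row from the top.
We write $(k^n)$ for the rectangle with $n$ rows of length $k$.
A \emph{permuted composition tableau} of shape $\alpha$ assigns a positive integer $\tau(i,k)$ to the cell in row $i$ and column $k$, subject to three conditions.
\begin{enumerate}
\item No entry is repeated in the first column.
\item Each row is weakly decreasing.
\item (Triple condition.) If $i<j$ and $\tau(i,k)\geq\tau(j,k+1)$, then the cell $(i,k+1)$ exists and $\tau(i,k+1)>\tau(j,k+1)$.
\end{enumerate}
It is a \emph{composition tableau} if its first column increases downwards, and it is \emph{standard} if its entries are $1,2,\dots,\alpha_1+\dots+\alpha_\ell$.
A \emph{$2$-columned tableau} is a standard permuted composition tableau of shape $(2^n)$.

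By (2) and (3), no later column repeats an entry either.
Let $\st_k(\tau)$ be the standardization of the $k$-th column.
A pair $(\sigma,\gamma)\in\sgrp{n}\times\sgrp{n}$ is \emph{compatible} if it equals $(\st_k(\tau),\st_{k+1}(\tau))$ for some composition tableau $\tau$, of any shape, whose columns $k$ and $k+1$ both have $n$ cells.

\subsection{Adjacent columns}
For columns $a$ and $b$, write $a\to b$ if
\begin{equation}\label{eq:interval}
b_i\leq a_i\ \text{ for all } i,\qquad\text{and}\qquad b_j\notin[b_i,a_i]\ \text{ for all } i<j.
\end{equation}
Two adjacent columns of equal length in a diagram occupy the same rows, and on these rows conditions (2) and (3) say exactly that $a\to b$, where $a$ is the left column.
An equivalent form of \eqref{eq:interval} is
\begin{equation}\label{eq:nearest}
b_i=\max\{b_j : j\geq i,\ b_j\leq a_i\}\quad\text{for all } i.
\end{equation}
We also note the following immediate consequence of \eqref{eq:interval}:
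\begin{equation}\label{eq:compare}
a_i<b_j\iff b_i<b_j\qquad\text{for all } i<j.
\end{equation}
Our first lemma shows that real entries, and ties between different columns, do no harm.

\begin{lemma}\label{lem:standardize}
If $c^1\to c^2\to\dots\to c^k$, then some standard permuted composition tableau $\tau$ of shape $(k^n)$ has $\st_t(\tau)=\stan(c^t)$ for all $t$.
\end{lemma}
\begin{proof}
Put the columns side by side and renumber the entries $1,\dots,kn$ in increasing order, taking equal entries from right to left.
The rows still decrease, and all strict inequalities are preserved.
This suffices, since $b_j\notin[b_i,a_i]$ means that $b_j<b_i$ or $b_j>a_i$.
\end{proof}

\section{Compatible pairs and cyclic words}\label{sec:count}

\subsection{From two columns to a composition tableau}
We first show that compatibility can be tested on two columns alone.

\begin{lemma}\label{lem:extend}
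For $\sigma,\gamma\in\sgrp{n}$, the following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(\sigma,\gamma)$ is compatible.
\item[(ii)] There are columns $a\to b$ with $\stan(a)=\sigma$ and $\stan(b)=\gamma$.
\item[(iii)] The columns of some $2$-columned tableau standardize to $(\sigma,\gamma)$.
\item[(iv)] The last two columns of some standard composition tableau of shape $((n+1)^n)$ standardize to $(\sigma,\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(ii) hold by definition, and (ii)$\Rightarrow$(iii) is Lemma~\ref{lem:standardize}.
Assume (ii), let $M=\max_i a_i$, and set
\[
c^t=(a_1,\dots,a_t,\ M+t+1,\dots,M+n)\qquad\text{for } 1\leq t\leq n.
\]
Then $c^1$ is increasing and $c^n=a$.
We check \eqref{eq:interval} for the columns $c^{t-1}$ and $c^t$, which differ only in row $t$.
In any other row the interval is a single point, so it contains no other entry of $c^t$.
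In row $t$ it is $[a_t,M+t]$, and the entries of $c^t$ in lower rows exceed $M+t$.
Thus $c^1\to\dots\to c^n\to b$, and Lemma~\ref{lem:standardize} gives (iv).
\end{proof}

Figure~\ref{fig:extend} shows the construction for the pair $(213,312)$.

\begin{figure}[ht]
\centering
\ytableausetup{mathmode,boxsize=1.25em}
\begin{ytableau}
5&4\\ 2&1\\ 6&3
\end{ytableau}
\hspace{20mm}
\begin{ytableau}
5&5&5&4\\ 8&2&2&1\\ 9&9&6&3
\end{ytableau}
\caption{A $2$-columned tableau and its extension to a composition tableau, before renumbering.}
\label{fig:extend}
\end{figure}

\subsection{A game on cyclic words}
Start with the cyclic word $\bar0\,\bar1\cdots\bar n$, whose symbols we call \emph{markers}.
For $i=1,\dots,n$ in turn, make the following move.
\begin{quote}
Insert the \emph{letter} $i$ in the gap after any one of the current symbols, and erase the nearest marker preceding it.
\end{quote}
A sequence of $n$ such moves is a \emph{play}.
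Exactly one marker survives a play, and the play is \emph{winning} if the survivor is $\bar0$.

\begin{lemma}\label{lem:plays}
There are $(n+1)^{n-1}$ winning plays.
\end{lemma}
\begin{proof}
Each move adds one symbol and erases one, so there are always $n+1$ gaps, and hence $(n+1)^n$ plays.
Adding $1$ modulo $n+1$ to the name of every marker fixes the initial cyclic word.
It therefore permutes the plays, and it adds $1$ to the survivor.
Thus all $n+1$ markers survive equally often.
\end{proof}

In a winning play, we read every cyclic word as an ordinary word beginning with $\bar0$.
The \emph{outcome} of the play is the pair $(\sigma,\gamma)$, where $\sigma(i)$ is the position of $i$ among the letters of the final word, and $\overline{\gamma(i)}$ is the marker erased at move $i$.
For instance, the winning play
\[
\bar0\,\bar1\,\bar2\,\bar3
\quad\leadsto\quad \bar0\,\bar1\,\bar2\,1
\quad\leadsto\quad \bar0\,2\,\bar2\,1
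\quad\leadsto\quad \bar0\,2\,1\,3
\]
erases $\bar3,\bar1,\bar2$ in that order.
Its outcome is $(213,312)$, the pair in Figure~\ref{fig:extend}.

\begin{theorem}\label{thm:main}
Taking outcomes is a bijection from winning plays to compatible pairs.
Hence the number of compatible pairs of permutations in $\sgrp{n}$ is $(n+1)^{n-1}$.
\end{theorem}
\begin{proof}
\emph{Every outcome is compatible.}
Draw a winning play on the real line: put $\bar k$ at the point $k$, and put each letter $i$ at a point $a_i$ strictly inside its gap, the last gap being a half-line.
Then $\stan(a)=\sigma$.
Just before move $i$, the remaining markers are at $0,\gamma(i),\dots,\gamma(n)$, and the nearest one to the left of $a_i$ is at $\gamma(i)$.
This is \eqref{eq:nearest} with $b_i=\gamma(i)$, so $(\sigma,\gamma)$ is compatible by Lemma~\ref{lem:extend}.

\emph{Every compatible pair is an outcome.}
By Lemma~\ref{lem:extend}, a compatible pair $(\sigma,\gamma)$ comes from a $2$-columned tableau, with columns $a$ and $b$, say.
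Put $\bar0$ at $0$ and put $\overline{\gamma(i)}$ at $b_i$ for each $i$, so that the markers are in their initial order.
At move $i$, insert $i$ at the point $a_i$.
If the earlier moves erased the markers at $b_1,\dots,b_{i-1}$, then by \eqref{eq:nearest} this move erases the marker at $b_i$.
So the play is winning, with outcome $(\sigma,\gamma)$.

\emph{Different winning plays have different outcomes.}
Suppose that two winning plays first differ at move $i$.
They insert $i$ in different gaps of the same word, and some symbol lies between these gaps.
If it is a letter $h$, then $h$ and $i$ end up in opposite orders, so the plays disagree on $\sigma$.
If it is a marker, then one play erases a marker between the two gaps and the other erases a marker to the left of both, so they disagree on $\gamma(i)$.

The count now follows from Lemma~\ref{lem:plays}.
\end{proof}

\section{Allowable pairs of permutations}\label{sec:allowable}
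Following \cite{TvW}, call $(\sigma,\gamma)$ \emph{allowable} if it avoids the pairs of patterns $(21,12)$ and $(123,312)$, in the following sense.
\begin{enumerate}
\item[(A1)] There are no $i<j$ with $\sigma(i)>\sigma(j)$ and $\gamma(i)<\gamma(j)$.
\item[(A2)] There are no $h<i<j$ with $\sigma(h)<\sigma(i)<\sigma(j)$ and $\gamma(i)<\gamma(j)<\gamma(h)$.
\end{enumerate}
To realize such a pair, we take $\gamma$ as the right column and a running maximum of $\gamma$ as the left column.

\begin{theorem}\label{thm:allowable}
A pair of permutations is compatible if and only if it is allowable.
\end{theorem}
\begin{proof}
We use condition (ii) of Lemma~\ref{lem:extend}.
Suppose that $a\to b$.
If $i<j$ and $b_i<b_j$, then $a_i<b_j\leq a_j$ by \eqref{eq:compare}, which proves (A1).
A violation of (A2) would give $b_i<b_j<b_h\leq a_h<a_i$, contradicting \eqref{eq:interval}.

Conversely, let $(\sigma,\gamma)$ be allowable, and set
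\[
b_i=\gamma(i),\qquad
a_i=\max\{\gamma(h):\sigma(h)\leq\sigma(i)\}+\frac{\sigma(i)}{n+1}.
\]
Then $a_i>b_i$, and $\stan(a)=\sigma$ because the maximum weakly increases with $\sigma(i)$.
Suppose that $b_j\in[b_i,a_i]$ for some $i<j$.
Then there is an $h$ with
\[
\gamma(i)<\gamma(j)\leq\gamma(h)\qquad\text{and}\qquad\sigma(h)<\sigma(i).
\]
By (A1) we have both $h<i$ and $\sigma(i)<\sigma(j)$.
So $h<i<j$ violates (A2), a contradiction.
Hence $a\to b$.
\end{proof}

The realization of longer sequences in \cite[Section 5]{TvW} follows at once.

\begin{corollary}
If $(\sigma_t,\sigma_{t+1})$ is allowable for $1\leq t<k$, then some standard permuted composition tableau $\tau$ of shape $(k^n)$ has $\st_t(\tau)=\sigma_t$ for all $t$.
\end{corollary}
\begin{proof}
Start with $c^k=\sigma_k$ and work leftwards.
Given $c^{t+1}$, choose columns $a\to b$ that standardize to $(\sigma_t,\sigma_{t+1})$.
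Some increasing bijection of $\mathbb{R}$ carries $b$ to $c^{t+1}$, and we let $c^t$ be the image of $a$.
Then $c^1\to\dots\to c^k$, and Lemma~\ref{lem:standardize} applies.
\end{proof}

\section{Descents and labeled binary trees}\label{sec:trees}
A \emph{labeled binary tree} is a rooted tree on the node set $[n]$ in which each child is designated left or right, and no node has two children of the same kind.
The edge from a node $j$ to its left child $i$ is a \emph{left ascent} if $j<i$ and a \emph{left descent} if $j>i$.
\emph{Right ascents} and \emph{right descents} are defined likewise.
These statistics are due to Gessel; see \cite{GGT}.

Let $\tau$ be a $2$-columned tableau with columns $a$ and $b$.
If $a_i<2n$, then $a_i+1$ lies in some row $j\neq i$.
Define $T(\tau)$ by making $i$ the left child of $j$ if $a_i+1=a_j$, and the right child of $j$ if $a_i+1=b_j$.
In both cases $a_j>a_i$, so following parents always leads to the row containing $2n$.
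Since the $a_i$ are distinct, no node has two children of the same kind.
Thus $T(\tau)$ is a labeled binary tree.

The table below defines the four types of descent of \cite{TvW}, and shows the edge of $T(\tau)$ that each one produces.
\begin{center}
\medskip
\begin{tabular}{|l|l|l|}
\hline
Position of $a_i+1$ & The entry $a_i$ is an & The edge from $j$ to $i$ is a\\
\hline
$a_i+1=a_j$, \ $j<i$ & $N$-descent & left ascent\\
$a_i+1=a_j$, \ $j>i$ & $S$-descent & left descent\\
$a_i+1=b_j$, \ $j<i$ & $NE$-descent & right ascent\\
$a_i+1=b_j$, \ $j>i$ & $SE$-descent & right descent\\
\hline
\end{tabular}
\medskip
\end{center}
For the tableau on the left of Figure~\ref{fig:extend}, the root is $3$, with left child $1$ and right child $2$.

\begin{theorem}\label{thm:trees}
The map $\tau\mapsto T(\tau)$ is a bijection from $2$-columned tableaux to labeled binary trees.
It carries the numbers of $N$-, $S$-, $NE$- and $SE$-descents to the numbers of left ascents, left descents, right ascents and right descents, respectively.
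\end{theorem}
\begin{proof}
Only bijectivity remains to be shown.
Think of a filling with decreasing rows as written in the order $2n,2n-1,\dots,1$, and call a row \emph{open} while only its left cell is filled.
When $b_j$ is written, another row $i$ is open exactly if $b_i<b_j<a_i$.
So \eqref{eq:interval} says that a right cell is only ever filled in the topmost open row.

It follows that a tableau with a given tree $T$ must be written by the following rule.
Start in the left cell of the row of the root.
After filling the left (respectively right) cell of row $j$,
\begin{enumerate}
\item[(a)] if $j$ has a left (respectively right) child $i$ in $T$, go to the left cell of row $i$;
\item[(b)] otherwise go to the right cell of the topmost open row, and stop if no row is open.
\end{enumerate}
This proves injectivity.

Now run the rule on an arbitrary $T$.
A right cell is entered only while empty, the starting cell is never re-entered, and any other left cell can be entered from just one cell.
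So there is no first repeated visit, and the rule stops.
At that point no row is open, so every visited row is full.
By (a), the set of visited rows is then closed under taking children.
As it contains the root, the whole diagram is filled.
The filling $\tau$ is a $2$-columned tableau by (b), and $T(\tau)=T$ by (a).
\end{proof}

The $2$-columned tableaux without $NE$-descents are the sink tableaux of \cite{TvW}.
Their key property also has a short direct proof.

\begin{lemma}\label{lem:sink}
Each compatible pair comes from exactly one $2$-columned tableau without $NE$-descents.
\end{lemma}
\begin{proof}
Among the $2$-columned tableaux giving the pair, take one that maximizes $a_1+\dots+a_n$.
Suppose that $a_i+1=b_j$ with $j<i$.
Exchanging these two entries changes only their comparison with each other, which affects neither \eqref{eq:interval} nor the pair.
As the exchange increases the sum, there is no such descent.

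Now let $(a,b)$ and $(a',b')$ be different tableaux giving the same pair, and let $m$ be the least number that they place differently.
Each column is filled in the same order in both, so $m$ lies in different columns, say $m=a_i=b'_j$.
Then $b_j$ is the least entry of $b$ exceeding $m$, and hence $b_j-1=a_h\geq m$ for some $h\neq j$.
The two tableaux agree on the entries below $m$, so $a'_h>m=b'_j$, whereas $a_h<b_j$.
By \eqref{eq:compare}, this is impossible if $h<j$.
Thus $j<h$, and $a_h$ is an $NE$-descent of $(a,b)$.
\end{proof}

Combining Lemma~\ref{lem:sink} with Theorems~\ref{thm:main} and~\ref{thm:trees}, we obtain as a consequence the count of trees that is an input in \cite{TvW}.

\begin{corollary}
Compatible pairs in $\sgrp{n}$ correspond bijectively to labeled binary trees on $[n]$ without right ascents.
In particular, there are $(n+1)^{n-1}$ such trees.
\end{corollary}

\section{Final remarks}
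\begin{enumerate}
\item The construction in \cite{TvW} realizes a compatible pair in a rectangle with up to $\binom n2+2$ columns.
Lemma~\ref{lem:extend} uses $n+1$, and no smaller width works for all pairs.
Indeed, suppose that $a\to b$ and $b_2<\dots<b_n$.
By \eqref{eq:compare}, we have $a_i<b_{i+1}\leq a_{i+1}$ for $2\leq i<n$.
So $a_2<\dots<a_n$, and $b_{i+1}<b_1$ implies $a_i<a_1$.
Starting from such a column, the number of entries smaller than the top entry therefore drops by at most one with each step to the left.
This number is $n-1$ for $\sigma=n\,1\,2\cdots(n-1)$, and it is $0$ for an increasing column.
Hence the compatible pair $(\sigma,\sigma)$ occurs in a composition tableau of shape $(k^n)$ only if $k\geq n+1$.

\item To see the link with parking functions, number the positions in each word of a winning play from $0$ to $n$.
The marker $\bar k$ stays in position $k$ until it is erased.
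So if $i$ is inserted just after position $p_i$, then $\gamma(i)$ is the largest number at most $p_i$ that differs from $\gamma(1),\dots,\gamma(i-1)$.
This is the usual parking rule, with cars driving leftwards.
Theorem~\ref{thm:main} thus yields a bijection from allowable pairs to parking functions.
The first such bijection we know of is that of \cite{GK}, and we do not claim that ours differs from it other than by conventions.
\end{enumerate}

\end{document}
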